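\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\M}{\overline{\mathcal{M}}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\J}{\mathfrak{J}}
\newcommand{\n}{\underline{n}}
\newcommand{\irr}{\mathrm{irr}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\BV}{BV}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Givental stabilisers of TFTs in all genera]{Givental stabilisers of Topological Field Theories\\ in all genera}
\author{Claude}
\date{Autonomous unpublished manuscript}

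\begin{abstract}
We compute the stabiliser of an arbitrary Topological Field Theory in the Givental group, in all genera and over any commutative $\mathbb{Q}$-algebra. This extends the theorems of Dotsenko, Shadrin and Vallette in genera $0$ and $1$. The answer consists of bounds on the orders of iterated commutators with the handle element, and of a sequence of trace identities that begins with Getzler's $1/12$-relation. To prove it, we find all linear relations between the tautological classes that occur in the infinitesimal Givental action.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

A Cohomological Field Theory (CohFT) is a system of cohomology classes on the moduli spaces $\M_{g,n}$ of stable curves that is compatible with the gluing maps. When all these classes have degree $0$, it is called a Topological Field Theory (TFT), and it amounts to a commutative Frobenius algebra $V$. The Givental group \cite{Giv} acts on CohFTs. For semisimple $V$ this action is completely described by Teleman's classification \cite{Tel}. When $V$ has nilpotents, a TFT has a large stabiliser, which is related to Batalin--Vilkovisky algebras. For operators of order two, this relation underlies Shadrin's approach to BCOV theory \cite{Sha}.

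\smallskip

Dotsenko, Shadrin and Vallette \cite{DSV} computed the stabiliser in genera $0$ and $1$. They proved that an element $\sum_l D_lz^{l-1}$ of the Givental Lie algebra preserves a TFT in genus $0$ exactly when each $D_l$ is a differential operator of order at most $l$. In genus $1$ one must add Getzler's $1/12$-relation for $D_2$ and a compatibility with the trace for the higher operators. Their proof in genus $1$ uses the Gorenstein property of the tautological rings \cite{Pet}, which fails in genus $2$ \cite{PT}, and they left higher genera open. The homotopical meaning of the action was later clarified in genus $0$ in \cite{KMS,DSV15} and in all genera in \cite{DSVV}. To our knowledge, the stabiliser has not been computed beyond genus $1$.

\smallskip

We compute it in every genus, with or without a unit, over any commutative $\mathbb{Q}$-algebra. Let $E\in V$ be the handle element. Theorem~\ref{thm:main} says that, once the lower genera are preserved, genus $g$ imposes on $D_l$ exactly the following.
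\begin{itemize}
\item[$\diamond$] If $2g<l$, the $g$-fold commutator $[E,[E,\ldots[E,D_l]\ldots]]$ has order at most $l-3g$.
\item[$\diamond$] If $2g=l$, one trace identity holds. For $g=1$ it is Getzler's relation, for $g=2$ it is an analogue with the constant $1/24$, and for $g\ge3$ it reads $\tr(D_l\circ E^{g-1}f)=0$.
\item[$\diamond$] If $2g>l$, there is no condition.
\end{itemize}
Proposition~\ref{prop:sharp} determines the pairs $(g,l)$ for which the condition is independent of the lower genera. Over $\mathbb{C}$ the answer simplifies (Theorem~\ref{thm:field}): on a non-simple local algebra, all genera $g\ge2$ together impose a single linear equation. It concerns $D_4$, and it is vacuous when the Euler characteristic of $V$ is $24$. It follows that the wheeled commutative $\BV_\infty$-algebras of \cite{DSV}, when they carry a unit and a compatible scalar product, preserve their TFT in all genera.

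\smallskip

The geometric input is Theorem~\ref{thm:relations}. For all $g$, $n$ and $k$, it lists all linear relations between $\kappa_k$, the powers $\psi_i^k$, and the boundary terms of the kind that appear in Mumford's formula for the Chern character of the Hodge bundle. The relations themselves are essentially due to Liu and Pandharipande \cite{LP}, following conjectures of Liu and Xu \cite{LX}, and to Mumford \cite{Mum}; see also \cite{JW} for the degree $2g-1$. What is new is that there are no others, apart from three explicit cases in genera $1$ and $2$. This statement takes the place of the Gorenstein property.

\smallskip

Section~\ref{sec:rec} collects the results that we quote. Section~\ref{sec:diff} treats differential operators on Frobenius algebras. The tautological relations are classified in Section~\ref{sec:rel}, and the main theorem is proved in Section~\ref{sec:main}. Section~\ref{sec:field} deals with complex coefficients.

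\subsection*{Conventions}
Cohomology has rational coefficients, and $2g-2+n>0$ throughout. The ground ring $\K$ is a commutative $\mathbb{Q}$-algebra. All algebras, including $\K$, may be $\mathbb{Z}/2$-graded; commutativity, commutators, adjoints and traces are then understood in the graded sense. Formulae are written for even elements and operators, to which the general case reduces by adjoining odd variables to $\K$. We put $\n=\{1,\ldots,n\}$ and $f_I=\prod_{i\in I}f_i$. For $I\subset\n$, the letter $J$ denotes $\n\setminus I$.

\section{Recollections}\label{sec:rec}

\subsection{The moduli spaces of curves}

Let $\pi\colon\M_{g,n+1}\to\M_{g,n}$ be the forgetful map, let $s_1,\ldots,s_n$ be its sections, and put $\kappa_k=\pi_*\psi_{n+1}^{k+1}$. For $m\le n$ and $k\ge1$ we have the standard formulae
\begin{equation}\label{eq:comparison}
\begin{aligned}
\pi^*\psi_m^k&=\psi_m^k-s_{m*}\psi_m^{k-1},&\qquad \pi^*\kappa_k&=\kappa_k-\psi_{n+1}^k,\\
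\pi_*\psi_m^k&=\psi_m^{k-1},&\qquad \pi_*(\psi_{n+1}\psi_m^{k-1})&=(2g-2+n)\psi_m^{k-1}.
\end{aligned}
\end{equation}
The map $\pi^*$ is injective. We shall also use the evaluation
\begin{equation}\label{eq:witten}
\int_{\M_{g,n}}\psi_1^{3g-3+n}=\frac1{24^g\,g!},
\end{equation}
which the string equation reduces to the well-known cases $\M_{0,3}$ and $\M_{g,1}$, see \cite{FP}.

For $0\le h\le g$ and $I\subset\n$, consider the gluing maps
\[
\rho\colon\M_{h,|I|+1}\times\M_{g-h,|J|+1}\to\M_{g,n},\qquad \sigma\colon\M_{g-1,n+2}\to\M_{g,n}.
\]
Let $\psi'$ and $\psi''$ be the $\psi$-classes at the first and the second glued point. Put
\[
P_k(x,y)=\sum_{i+j=k-1}(-1)^{j+1}x^iy^j=\frac{(-y)^k-x^k}{x+y}.
\]

\begin{definition}[One-edge classes]
For $k\ge1$ we define classes in $H^{2k}(\M_{g,n})$ by
\[
\Delta^k_{h,I}=\rho_*P_k(\psi',\psi''),\qquad \Delta^k_{\irr}=\sigma_*P_k(\psi',\psi''),
\]
with $\Delta^k_\irr=0$ for $g=0$. They satisfy
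\begin{equation}\label{eq:symmetry}
\Delta^k_{g-h,J}=(-1)^{k+1}\Delta^k_{h,I},\qquad \Delta^k_\irr=(-1)^{k+1}\Delta^k_\irr .
\end{equation}
When one factor in the source of $\rho$ is unstable, we set $\Delta^k_{g,\n\setminus\{m\}}=\psi_m^k$ and $\Delta^k_{g,\n}=-\kappa_k$, and we define $\Delta^k_{0,\{m\}}$ and $\Delta^k_{0,\varnothing}$ by \eqref{eq:symmetry}.
\end{definition}

The superscript $k$ is omitted when it is clear. We quote three results about these classes.

\begin{proposition}[{\cite[Proposition~1]{LP}}]\label{prop:LP}
If $|I|\ge2$, $|J|\ge2$ and $k\ge2g+n-2$, then $\sum_{h=0}^g\Delta^k_{h,I}=0$ on $\M_{g,n}$.
\end{proposition}

\begin{proposition}[\cite{Mum,Fab,FP}]\label{prop:hodge}
For odd $k$, the Chern character of the Hodge bundle is given by
\[
\ch_k=-\frac{B_{k+1}}{2\,(k+1)!}\Big(\sum_{h,I}\Delta^k_{h,I}+\Delta^k_\irr\Big),
\]
where $B_{k+1}\ne0$ is the Bernoulli number. It vanishes for $k\ge2g$. For $g\ge1$, the class $\ch_{2g-1}$ is a nonzero multiple of $\lambda_g\lambda_{g-1}$, and $\int_{\M_{g,1}}\psi_1^{g-1}\lambda_g\lambda_{g-1}\neq0$.
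\end{proposition}

\begin{proposition}[{\cite[Theorem~2.2]{AC}}]\label{prop:AC}
The space of linear relations in $H^2(\M_{g,n})$ between $\kappa_1,\psi_1,\ldots,\psi_n$ and the boundary divisors has dimension $\binom n2+1$ for $g=0$, dimension $n+1$ for $g=1$, and dimension $1$ for $g=2$. It is zero for $g\ge3$. On $\M_2$ the relation is Mumford's $5\kappa_1=\delta_\irr+7\delta_1$, where $\delta_\irr=\frac12\sigma_*1$ and $\delta_1=\frac12\rho_*1$.
\end{proposition}

\subsection{Topological Field Theories}

Let $V$ be a free $\K$-module of finite rank with a commutative associative product and an even, symmetric, perfect pairing $\eta$ such that $\eta(fu,v)=\eta(u,fv)$. An element of $V$ also denotes the operator of multiplication by it. Let $\Omega\in V\otimes V$ be the inverse of $\eta$.

\begin{definition}[Handle element]
The \emph{handle element} $E\in V$ is the image of $\Omega$ under the product. It is characterised by $\eta(E,f)=\tr(f)$.
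\end{definition}

The TFT $\omega$ of $V$ consists of the degree $0$ classes
\[
\omega_{g,n}(f_1,\ldots,f_n)=\eta(E^gf_1\cdots f_{n-1},f_n),\qquad \omega_{g,0}=\eta(E^{g-1},E).
\]
We treat two settings at once. In the \emph{unital} setting, $V$ has a unit and we put $\widetilde V=V$. In the \emph{non-unital} setting, which is that of the theorems of \cite{DSV}, no unit is assumed, and $\widetilde V=\K1\oplus V$ is obtained by adjoining one. In both settings empty products equal $1\in\widetilde V$, and we put $\A=\widetilde V\otimes\widetilde V$.

An operator $D$ on $V$ defines a functional
\[
B_D\colon\A\to\K,\qquad B_D(u\otimes v)=\eta(u,Dv)\quad\text{for }u,v\in V.
\]
In the non-unital setting, it is extended by zero to $1\otimes\widetilde V+\widetilde V\otimes1$.

\subsection{Givental group action}

The \emph{Givental Lie algebra} consists of the series $\mathbf D=\sum_{l\ge2}D_lz^{l-1}$ of operators on $V$ with $D_l^*=(-1)^lD_l$. The \emph{Givental group} consists of their exponentials. For the action on CohFTs we refer to \cite{Tel} and \cite[Section~1.5]{DSV}. On a TFT, with $D=D_l$ and $k=l-1$, the formula given there becomes
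\begin{multline}\label{eq:action}
2\,(\widehat{Dz^{k}}.\omega)_{g,n}(f_1,\ldots,f_n)\\
=\sum_{h=0}^g\sum_{I\subset\n}B_D(E^hf_I\otimes E^{g-h}f_J)\,\Delta^k_{h,I}+\tr(D\circ E^{g-1}f_{\n})\,\Delta^k_\irr .
\end{multline}
The last term is absent for $g=0$. The unstable terms of the sum give the contributions of the marked points and of the unit; the latter is zero in the non-unital setting. We say that $\mathbf D$ \emph{preserves $\omega$ in genus $g$} if $(\widehat{\mathbf D}.\omega)_{g,n}=0$ for all $n$.

\section{Differential operators}\label{sec:diff}

Fix $l\ge2$ and an operator $D$ with $D^*=(-1)^lD$, and write $B=B_D$. Let $\mu\colon\A\to\widetilde V$ be the product, $\J$ its kernel, and $\tau$ the flip of the two factors of $\A$. We put $\J^m=\A$ for $m\le0$. For $f\in\widetilde V$ let
\[
f^\pm=\tfrac12(1\otimes f\pm f\otimes1).
\]
The elements $f^\pm$ with $f\in V$ generate the unital algebra $\A$, and the elements $f^-$ generate the ideal $\J$. Hence $\J^m$ is spanned by the products
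\begin{equation}\label{eq:span}
f_S^-f_{\n\setminus S}^+:=\prod_{i\in S}f_i^-\prod_{i\notin S}f_i^+,\qquad f_1,\ldots,f_n\in V,\quad S\subset\n,\quad |S|\ge m .
\end{equation}
Since $B\circ\tau=(-1)^lB$, the functional $B$ kills such a product whenever $|S|\not\equiv l\pmod2$. We refer to this as \emph{vanishing by parity}.

\begin{definition}[Order conditions]
For $g\ge0$, the condition $(\mathrm O_g)$ on $D$ is
\[
B\big((E^-)^g\,\J^{\,l+1-3g}\big)=0 .
\]
\end{definition}

In the unital setting we have $B_D(f^-r)=\frac12B_{[D,f]}(r)$ for $r\in\A$. So $(\mathrm O_g)$ says that
\begin{center}
\emph{$\ad_E^g(D)$ is a differential operator of order at most $l-3g$}
\end{center}
in the sense of Grothendieck, where an operator of negative order is zero.

In the non-unital setting, and for $3g\le l$, the condition can be written with the Koszul brackets $\langle f_1,\ldots,f_n\rangle^D=\sum_{I\ne\varnothing}(-1)^{|J|}D(f_I)f_J$. It says that
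\begin{equation}\label{eq:koszul}
\langle\underbrace{E,\ldots,E}_{g},f_1,\ldots,f_{l+1-3g}\rangle^D=0\qquad\text{for all }f_i\in V.
\end{equation}
Indeed, for $m\ge1$ the ideal $\J^m$ is spanned by the elements $(u\otimes1)f_1^-\cdots f_m^-$ with $u\in\widetilde V$. Taking $u\in V$ gives the pairing of $u$ with the bracket, up to a power of $2$, and the term with $u=1$ vanishes by parity.

\begin{definition}[Trace conditions]
For $l=2g$, the condition $(\mathrm T_g)$ on $D$ is
\begin{align*}
B(E^-f^-)+6\tr(D\circ f)&=0\quad\text{for all }f\in V,&&\text{if }g=1,\\
B\big((E^-)^2f^+\big)+12\tr(D\circ Ef)&=0\quad\text{for all }f\in\widetilde V,&&\text{if }g=2,\\
\tr(D\circ E^{g-1}f)&=0\quad\text{for all }f\in\widetilde V,&&\text{if }g\ge3.
\end{align*}
\end{definition}

For $f\in V$, the first two conditions expand to
\begin{gather}
\eta\big(E,\,D(f)-fD(1)\big)=12\tr(D\circ f),\label{eq:T1}\\
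\eta\big(f,\,D(E^2)-2E\,D(E)+E^2D(1)\big)+48\tr(D\circ Ef)=0,\label{eq:T2}
\end{gather}
where $D(1)$ is read as $0$ in the non-unital setting. There \eqref{eq:T1} is Getzler's relation, and the case $f=1$ of $(\mathrm T_2)$ is $\frac1{24}\tr(D(E))=\tr(D\circ E)$.

It was observed in \cite{DSV} that taking a trace lowers the order of an operator. We need the following form of this principle.

\begin{lemma}\label{lem:casimir}
We have $\J\Omega=0$, and $\Theta:=E^+-\Omega$ lies in $\J^2$. Consequently:
\begin{enumerate}
\item $E^+r=\Theta r$ for all $r\in\J$;
\item if $g\ge1$ and $B(\J^{2g})=0$, then $B((E^+)^gr)=\tr(D\circ E^{g-1}\mu(r))$ for all $r\in\A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Multiplication by $f$ is self-adjoint, which means that $f^-\Omega=0$. The element $\Theta$ lies in $\J$ and is fixed by $\tau$. It is therefore a combination of products \eqref{eq:span} with $|S|$ positive and even, so it lies in $\J^2$. Statement (1) follows.

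Since $\Omega\Theta=0$, we have
\[
(E^+)^gr=\Omega^gr+\Theta^gr=\Omega\cdot\big(1\otimes E^{g-1}\mu(r)\big)+\Theta^gr .
\]
This gives (2), because $B(\Omega\cdot(1\otimes u))=\tr(D\circ u)$.
\end{proof}

\section{Relations between one-edge classes}\label{sec:rel}

The relations become diagonal after a discrete Fourier transform. Define the Krawtchouk polynomials $K^g_a(h)$ by
\[
\sum_{a}K_a^g(h)\,u^a=(1-u)^h(1+u)^{g-h}.
\]
The polynomial $K^g_a$ has degree exactly $a$ in $h$. For $0\le h\le g$ we have $K^g_g(h)=(-1)^h$ and $K_a^g(g-h)=(-1)^aK_a^g(h)$. For $0\le a\le g$ and $S\subset\n$, put
\[
Y^k_{a,S}=\sum_{h=0}^g\sum_{I\subset\n}K_a^g(h)\,(-1)^{|I\cap S|}\,\Delta^k_{h,I}.
\]
This is an invertible linear substitution. It turns the symmetry \eqref{eq:symmetry} of the $\Delta^k_{h,I}$ into the vanishing of $Y^k_{a,S}$ for $a+|S|\equiv k\pmod 2$.

\begin{definition}[Essential classes]
The class $Y^k_{a,S}$ on $\M_{g,n}$ is \emph{essential} if
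\[
a+|S|\equiv k+1\pmod2\qquad\text{and}\qquad a+|S|\ge k+3-2g .
\]
The class $\Delta^k_\irr$ is \emph{essential} if $k$ is odd and $k\le2g-1$.
\end{definition}

\begin{theorem}\label{thm:relations}
Let $k\ge1$. The classes $Y^k_{a,S}$ and $\Delta^k_\irr$ that are not essential vanish. The essential ones are linearly independent in $H^{2k}(\M_{g,n})$, except in the following three cases, where we list a basis of the relations between them:
\begin{align}
6\,Y_{1,\{i\}}&=\Delta_\irr\quad(1\le i\le n)&&\text{for }(g,k)=(1,1),\label{eq:ex11}\\
6\,Y_{2,\varnothing}&=Y_{0,\varnothing}+\Delta_\irr&&\text{for }(g,k)=(2,1),\label{eq:ex21}\\
12\,Y_{2,\varnothing}&=\Delta_\irr&&\text{for }(g,k)=(2,3).\label{eq:ex23}
\end{align}
\end{theorem}

We first describe how the classes behave under the natural maps.

\begin{lemma}\label{lem:forget}
Let $I\subset\n$ and $I'=I\cup\{n+1\}$. Then
\begin{gather}
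\pi^*\Delta^k_{h,I}=\Delta^k_{h,I}+\Delta^k_{h,I'},\qquad \pi^*\Delta^k_\irr=\Delta^k_\irr,\label{eq:pull}\\
\pi_*\Delta^k_{h,I'}=-\pi_*\Delta^k_{h,I}=\Delta^{k-1}_{h,I}\qquad(k\ge2),\label{eq:string}\\
\pi_*(\psi_{n+1}\Delta^k_{h,I'})=(2h-1+|I|)\,\Delta^k_{h,I}.\label{eq:dilaton}
\end{gather}
Hence, for $S\subset\n$, we have $\pi^*Y^k_{a,S}=Y^k_{a,S}$, and for $k\ge2$
\begin{equation}\label{eq:pushY}
\pi_*Y^k_{a,S}=\pi_*\Delta^k_\irr=0,\qquad \pi_*Y^k_{a,S\cup\{n+1\}}=-2\,Y^{k-1}_{a,S}.
\end{equation}
\end{lemma}

\begin{proof}
Suppose that both factors in the source of $\rho$ are stable. The pull-back of $\Delta^k_{h,I}$ is a sum of two terms, according to the component that carries the new point. In each of them, rewrite the pulled-back $\psi$-class by \eqref{eq:comparison}. The two corrections live on the stratum where the branches are joined by a rational component carrying the new point. They equal $-P_{k-1}(\psi',\psi'')$ and $+P_{k-1}(\psi',\psi'')$, where $P_0=0$, so they cancel. The same argument applies to $\Delta_\irr$. For the unstable pairs $(h,I)$, Formula~\eqref{eq:pull} is the first line of \eqref{eq:comparison}.

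In the stable case, the two push-forwards involving $\Delta^k_{h,I'}$ are obtained by applying \eqref{eq:comparison} to the first factor. For $(h,I)=(0,\varnothing)$, $(0,\{m\})$, $(g,\n\setminus\{m\})$, $(g,\n)$, the class $\Delta^k_{h,I'}$ equals respectively
\[
(-1)^{k+1}\psi_{n+1}^k,\qquad (-1)^ks_{m*}\psi_m^{k-1},\qquad \psi_m^k,\qquad -\kappa_k,
\]
and the formulae follow from \eqref{eq:comparison} and $s_m^*\psi_{n+1}=0$. The remaining equality in \eqref{eq:string} follows from \eqref{eq:pull}, because $\pi_*\pi^*=0$.
\end{proof}

\begin{lemma}\label{lem:glue}
For $g\ge2$ and $\sigma\colon\M_{g-1,2}\to\M_g$ we have
\begin{align*}
2\,\sigma^*Y_{a,\varnothing}&=Y_{a,\varnothing}+Y_{a,\{1,2\}}+Y_{a-1,\{1\}}+Y_{a-1,\{2\}},\\
2\,\sigma^*\Delta_\irr&=Y_{0,\varnothing}-Y_{0,\{1,2\}}+2\Delta_\irr .
\end{align*}
On the right, terms with first index $-1$ or $g$ are omitted.
\end{lemma}

\begin{proof}
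We use the rule for intersecting boundary strata \cite[Appendix~A]{GP}. A nonseparating node lies on one of the two sides of a separating node, and $\sigma^*\kappa_k=\kappa_k$. Hence $\sigma^*\Delta_{h,\varnothing}=\Delta_{h,\varnothing}+\Delta_{h-1,\{1,2\}}$, with the same convention on indices. The first formula follows, since for $0\le h\le g-1$
\[
K^g_a(h)=K_a^{g-1}(h)+K_{a-1}^{g-1}(h),\qquad K^g_a(h+1)=K_a^{g-1}(h)-K_{a-1}^{g-1}(h).
\]

In $\sigma^*\Delta_\irr$ the two nodes are either distinct or equal. Distinct nodes contribute $\Delta_\irr$, and the classes $\Delta_{h,\{1\}}$, $\Delta_{h,\{2\}}$ with $0<h<g-1$. Equal nodes contribute the excess term
\[
-(\psi_1+\psi_2)P_k(\psi_1,\psi_2)=\psi_1^k+(-1)^{k+1}\psi_2^k=\Delta_{g-1,\{2\}}+\Delta_{0,\{2\}}
\]
and the same term with $1$ and $2$ exchanged. Thus
\[
\sigma^*\Delta_\irr=\Delta_\irr+\sum_{h=0}^{g-1}(\Delta_{h,\{1\}}+\Delta_{h,\{2\}}),
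\]
which is the second formula.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:relations}]
\emph{Step 1: vanishing.} We follow the remark in \cite{LP} that further relations arise from the string and dilaton equations. We claim that for every $I\subset\n$ and every polynomial $p$,
\begin{equation}\label{eq:poly}
\sum_{h=0}^gp(h)\,\Delta^k_{h,I}=0\qquad\text{if }\deg p+n\le k+2-2g.
\end{equation}
Let $d\ge0$ satisfy $d+n\le k+2-2g$. Add $d+2$ new points to $I$ and two new points to $J$. Proposition~\ref{prop:LP} applies on $\M_{g,n+d+4}$ in degree $k+4$. Remove two new points on each side by \eqref{eq:string}, and the other $d$ by \eqref{eq:dilaton}. We obtain \eqref{eq:poly} for $p(h)=\prod_{j=0}^{d-1}(2h-1+|I|+j)$. This polynomial has degree exactly $d$, so the claim follows.

A class $Y_{a,S}$ that is not essential either vanishes by symmetry or has $a+|S|\le k+1-2g$. In the second case, choose a minimal set $T$ with $S\subset T\subset\n$ and $2g-2+|T|>0$. Then $a+|T|\le k+2-2g$, since either $|T|\le|S|+1$, or $g=a=0$ and $|T|=3$. So $Y_{a,S}$ vanishes on $\M_{g,T}$ by \eqref{eq:poly}, and on $\M_{g,n}$ by pull-back.

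In particular, $Y_{0,\varnothing}=0$ for odd $k\ge2g-1$. For these $k$, Proposition~\ref{prop:hodge} shows that $\Delta_\irr^k$ equals $\ch_k$ up to a nonzero factor. Hence $\Delta^k_\irr$ vanishes when it is not essential, and
\begin{equation}\label{eq:irrnonzero}
\Delta_\irr^{2g-1}\ne0 .
\end{equation}

\smallskip
\emph{Step 2: the exceptional relations.} Let $k=3g-3+n$. By \eqref{eq:witten}, for all $(h,I)$, stable or not,
\[
\int_{\M_{g,n}}\Delta^k_{h,I}=\frac{(-1)^{g-h+|J|+1}}{24^g\,h!\,(g-h)!}.
\]
Therefore
\begin{equation}\label{eq:top}
\int_{\M_{g,n}}Y^{3g-3+n}_{g,\n}=(-1)^{g+n+1}\frac{2^{g+n}}{24^g\,g!}\ne0 .
\end{equation}
This number is $-\frac16$ on $\M_{1,1}$ and $-\frac1{288}$ on $\M_2$. On the other hand,
\[
\int_{\M_{1,1}}\Delta^1_\irr=-1,\qquad \int_{\M_2}\Delta^3_\irr=-\int_{\M_{1,2}}(\psi_1^2-\psi_1\psi_2+\psi_2^2)=-\frac1{24}.
\]
Pulling back gives \eqref{eq:ex11} and \eqref{eq:ex23}.

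On $\M_2$ with $k=1$ we have $Y_{0,\varnothing}=-2\kappa_1-2\delta_1$, $Y_{2,\varnothing}=-2\kappa_1+2\delta_1$ and $\Delta_\irr=-2\delta_\irr$. So \eqref{eq:ex21} is the pull-back of Mumford's relation.

\smallskip
\emph{Step 3: independence for $k=1$.} The classes $Y^1_{a,S}$ with $a+|S|$ even, together with $\Delta^1_\irr$ if $g>0$, are obtained from the generators in Proposition~\ref{prop:AC} by an invertible linear substitution. Steps 1 and 2 give $1+\binom n2$ independent relations between them for $g=0$, they give $1+n$ for $g=1$, and they give one for $g=2$. By Proposition~\ref{prop:AC} there are no others.

\smallskip
\emph{Step 4: removing the marked points.} We argue by induction on $g$ and then on $k$, for all $n$ at once. Let $k\ge2$, and consider a relation
\begin{equation}\label{eq:relation}
\sum_{a,S}c_{a,S}\,Y^k_{a,S}+c\,\Delta^k_\irr=0
\end{equation}
in which only essential classes have nonzero coefficients. There are no essential classes on $\M_{0,3}$ or $\M_{1,1}$, so we may assume that any marked point $i$ can be forgotten. By \eqref{eq:pushY} we get
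\[
\sum_a\sum_{S\ni i}c_{a,S}\,Y^{k-1}_{a,S\setminus\{i\}}=0 .
\]
This is a relation between essential classes that does not involve $\Delta_\irr$. By induction it is trivial, unless $(g,k)=(1,2)$. Outside that case we conclude that $c_{a,S}=0$ for all $S\neq\varnothing$.

If $(g,k)=(1,2)$, the same argument leaves only the coefficients $c_{ij}:=c_{1,\{i,j\}}$. For a nonempty proper subset $T\subset\n$, define a map $\M_{1,2}\to\M_{1,n}$ by attaching fixed rational tails carrying $T$ and $\n\setminus T$ at the two marked points; nothing is attached for a singleton. Its composite with the projection to $\M_{1,\{i,j\}}$ is an isomorphism if $T$ separates $i$ from $j$. Otherwise it factors through the curve $\M_{1,1}$. Pulling back \eqref{eq:relation} and using \eqref{eq:top}, we find
\[
\phi(T):=\sum_{i\in T,\ j\notin T}c_{ij}=0 .
\]
Also $\phi(\n)=0$ trivially. Hence $2c_{ij}=\phi(\{i\})+\phi(\{j\})-\phi(\{i,j\})=0$.

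So in all cases \eqref{eq:relation} involves only the classes $Y_{a,\varnothing}$ and $\Delta_\irr$. For $g\le1$ none of them is essential. For $g\ge2$ they are pulled back from $\M_g$, and we may assume that $n=0$.

\smallskip
\emph{Step 5: lowering the genus.} Write $c_a=c_{a,\varnothing}$. By Lemma~\ref{lem:glue}, on $\M_{g-1,2}$ we have
\[
\sum_ac_a\big(Y_{a,\varnothing}+Y_{a,\{1,2\}}+Y_{a-1,\{1\}}+Y_{a-1,\{2\}}\big)+c\,\big(Y_{0,\varnothing}-Y_{0,\{1,2\}}+2\Delta_\irr\big)=0 .
\]
By induction the coefficient of every essential class here is zero, with one possible exception: if $(g-1,k)=(2,3)$, a multiple of $12Y_{2,\varnothing}-\Delta_\irr$ may remain. We draw three conclusions.
\begin{itemize}
\item[$\diamond$] If $a\le g-1$ and $Y_{a,\varnothing}$ is essential in genus $g$, then $Y_{a,\{1,2\}}$ is essential in genus $g-1$. Hence $c_a=0$ for $1\le a\le g-1$.
\item[$\diamond$] Suppose that $k$ is odd and $k\le2g-3$. Then $Y_{0,\{1,2\}}$ and $\Delta_\irr$ are essential in genus $g-1$, so $c_0=c$ and $c=0$. This holds in the exceptional case too, because there the coefficient $c_2$ of $Y_{2,\varnothing}$ is already known to vanish. Hence $c_0=0$ for every $k$, and $c=0$ unless $k=2g-1$.
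\item[$\diamond$] If $Y_{g,\varnothing}$ is essential in genus $g$ and $k\ne3g-3$, then $g\ge k+5-2g$, so $Y_{g-1,\{1\}}$ is essential in genus $g-1$. Hence $c_g=0$ unless $k=3g-3$.
\end{itemize}
The relation is now $c_gY_{g,\varnothing}+c\Delta_\irr=0$. If $g\ge3$, then $2g-1\neq3g-3$, so at most one term is present. Its coefficient is zero by \eqref{eq:irrnonzero} or \eqref{eq:top}. If $g=2$, a nontrivial relation requires $k=3$, and it is then a multiple of \eqref{eq:ex23}.
\end{proof}

\section{Stabilisers in all genera}\label{sec:main}

The following theorem holds in the unital and in the non-unital setting.

\begin{theorem}\label{thm:main}
Let $0\le G\le\infty$. An element $\mathbf D=\sum_{l\ge2}D_lz^{l-1}$ of the Givental Lie algebra preserves the TFT $\omega$ in all genera $g\le G$ if and only if, for every $l$, the operator $D_l$ satisfies
\begin{itemize}
\item[$\diamond$] the order condition $(\mathrm O_g)$ for each $g\le G$ with $2g<l$, and
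\item[$\diamond$] the trace condition $(\mathrm T_g)$, if $l=2g$ with $g\le G$.
\end{itemize}
The exponentials of these elements form the stabiliser in the Givental group of the part of $\omega$ of genus at most $G$.
\end{theorem}

For $G=0$ and $G=1$ in the non-unital setting, this describes the same stabilisers as Theorems 1 and 2 of \cite{DSV} do for a Frobenius algebra. In those two genera, \cite{DSV} also covers algebras without a scalar product.

\begin{proof}
Each class $(\exp(t\widehat{\mathbf D}).\omega)_{g,n}$ is a polynomial in $t$, and it depends only on the part of $\omega$ of genus at most $g$. If $\exp(\mathbf D)$ fixes $\omega$ in genera at most $G$, these polynomials are constant on the integers, so their derivatives vanish. The converse is clear. This reduces the last statement to the first.

The terms $D_lz^{l-1}$ produce classes of different degrees, so we may consider a single operator $D=D_l$. Put $k=l-1$ and $B=B_D$, and let $X_{g,n}$ denote the right-hand side of \eqref{eq:action}. Substituting $f\otimes1=f^+-f^-$ and $1\otimes f=f^++f^-$ gives
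\[
E^hf_I\otimes E^{g-h}f_J=\sum_{a,S}K^g_a(h)(-1)^{|I\cap S|}\,r_{a,S},\qquad r_{a,S}:=(E^-)^a(E^+)^{g-a}f_S^-f^+_{\n\setminus S}.
\]
Therefore
\begin{equation}\label{eq:X}
X_{g,n}=\sum_{a,S}B(r_{a,S})\,Y_{a,S}+t_g\,\Delta_\irr,\qquad t_g:=\tr(D\circ E^{g-1}f_{\n}).
\end{equation}
By Theorem~\ref{thm:relations} only the essential classes contribute. These are the $Y_{a,S}$ with $a+|S|\equiv l\pmod2$ and $a+|S|\ge l+2-2g$, and $\Delta_\irr$ when $l$ is even and $l\le2g$.

\smallskip
\emph{The conditions are necessary.} Suppose that $X_{g,n}=0$ for all $n$ and all $f_i$.

Let $2g<l$. Then $(g,k)$ is not exceptional, so $B(r_{g,S})=0$ whenever $Y_{g,S}$ is essential. Together with vanishing by parity, this gives $B((E^-)^gf_S^-f^+_{\n\setminus S})=0$ for all $|S|\ge l+1-3g$. This inequality forces $2g-2+n>0$, so every product \eqref{eq:span} is covered, and $(\mathrm O_g)$ holds.

Let $l=2g$. For $g=1$, Relation~\eqref{eq:ex11} gives
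\[
X_{1,1}=\big(B(E^-f_1^-)+6t_1\big)Y_{1,\{1\}},
\]
whence $(\mathrm T_1)$. For $g=2$, we eliminate $\Delta_\irr$ by \eqref{eq:ex23}. The remaining essential classes are independent, and the coefficient of $Y_{2,\varnothing}$ is $B(r_{2,\varnothing})+12t_2$. Its vanishing for $n=0,1$ is $(\mathrm T_2)$. For $g\ge3$, the coefficient $t_g$ of $\Delta_\irr$ vanishes, and for $n=0,1$ this is $(\mathrm T_g)$.

\smallskip
\emph{The conditions are sufficient.} Assume that they hold, and fix $g\le G$ and $n$. The order conditions dispose of almost all terms of \eqref{eq:X}.

\begin{lemma}\label{lem:most}
If $Y_{a,S}$ is essential and $B(r_{a,S})\ne0$, then one of the following holds:
\begin{enumerate}
\item $a=0$, $S=\varnothing$, $l$ is even and $l\le2g-2$;
\item $g=a=1$, $|S|=1$ and $l=2$;
\item $g=a=2$, $S=\varnothing$ and $l\in\{2,4\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $a+|S|=0$, we are in case (1). Otherwise $(E^-)^af_S^-\in\J$, and Lemma~\ref{lem:casimir} gives
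\[
r_{a,S}\in(E^-)^a\J^m,\qquad m:=|S|+2(g-a)\ge l+2-3a .
\]
If $2a<l$, then $B(r_{a,S})=0$ by $(\mathrm O_a)$. So $2a\ge l$.

Let $b$ be the largest integer with $2b<l$. Then $b<a$ and $r_{a,S}\in(E^-)^b\J^{m+a-b}$. By $(\mathrm O_b)$ we must have $m+a\le l-2b$. For odd $l$ this says $m+a\le1$, which contradicts $2a\ge l\ge3$. For even $l$ it says $m+a\le2$. In that case $m+a$ is even and $a\ge1$, so $(a,m)$ is $(1,1)$ or $(2,0)$. Since $l\le2a$, these are cases (2) and (3).
\end{proof}

If $l$ is odd or $l>2g$, the lemma gives $X_{g,n}=0$. From now on $l$ is even and $l\le2g$, so $(\mathrm T_{l/2})$ holds. In case (1) we have $\J^{2g}\subset\J^{l+1}$, so $(\mathrm O_0)$ and Lemma~\ref{lem:casimir} give
\begin{equation}\label{eq:r0}
B(r_{0,\varnothing})=t_g .
\end{equation}

Let $g=1$, so that $l=2$. By \eqref{eq:ex11},
\[
6X_{1,n}=\Big(B\Big(E^-\sum_{i=1}^nf_i^-\prod_{j\ne i}f_j^+\Big)+6t_1\Big)\Delta_\irr .
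\]
The inner sum is congruent to $(f_1\cdots f_n)^-$ modulo $\J^3$. So $X_{1,n}=0$ by $(\mathrm O_0)$ and $(\mathrm T_1)$.

Let $g\ge2$ and $l\in\{2,4\}$. We claim that
\begin{equation}\label{eq:key}
B\big((E^-)^2\J\big)=0,\qquad B\big((E^-)^2r\big)=-3l\,\tr\big(D\circ E\mu(r)\big)\quad\text{for all }r\in\A.
\end{equation}
The first equality follows from $(\mathrm O_0)$ if $l=2$, and from $(\mathrm O_1)$ if $l=4$. It reduces the second to the case $r=u^+$ with $u\in\widetilde V$. For $l=4$ this case is $(\mathrm T_2)$. For $l=2$, apply $(\mathrm T_1)$ to $f=Eu$, and use $(Eu)^-=E^-u^++E^+u^-$ together with $E^-E^+\in\J^3$. This proves the claim.

For $g=2$, Formulae \eqref{eq:r0} and \eqref{eq:key} give
\[
X_{2,n}=\begin{cases}
t_2\,(-6Y_{2,\varnothing}+Y_{0,\varnothing}+\Delta_\irr)&\text{if }l=2,\\
t_2\,(-12Y_{2,\varnothing}+\Delta_\irr)&\text{if }l=4.
\end{cases}
\]
These classes vanish by \eqref{eq:ex21} and \eqref{eq:ex23}.

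For $g\ge3$, the class $X_{g,n}$ is a multiple of $t_g$ by Lemma~\ref{lem:most} and \eqref{eq:r0}. If $l\ge6$, then $t_g=0$ by $(\mathrm T_{l/2})$ applied to $E^{g-l/2}f_{\n}$. If $l\le4$, take $r=E^+(E^{g-3}f_{\n})^+$ in \eqref{eq:key}. Lemma~\ref{lem:casimir} gives $(E^-)^2E^+\in(E^-)^2\J$, so $t_g=0$ again.
\end{proof}

We can say exactly which genera matter.

\begin{proposition}\label{prop:sharp}
Let $l\ge2$ and $g\ge1$. In the unital setting, there exist $\K$, $V$ and $D$ such that $Dz^{l-1}$ preserves $\omega$ in all genera less than $g$, but not in genus $g$, if and only if $3g\le l+2$ or $2g=l$.
\end{proposition}

\begin{proof}
Suppose that $3g\ge l+3$ and $2g\ne l$. If $2g>l$, there is no condition in genus $g$. If $2g<l$, then $(\mathrm O_{g-1})$ gives $B((E^-)^{g-1}\J)=0$, which implies $(\mathrm O_g)$.

If $2g=l$, take $V=\K=\mathbb{Q}$ with $\eta(1,1)=1$, and $D=1$. Then $\J=0$, so the order conditions hold, while $(\mathrm T_g)$ fails.

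There remains the case $3g\le l+2$ and $2g\neq l$, which forces $2g<l$. Put
\[
\K=\mathbb{Q}[q]/\big(q^{\lceil l/2\rceil-g+1}\big),\qquad V=\K[x]/(x^2-q),
\]
and let $\eta(u,v)$ be the coefficient of $x$ in $uv$. Then $E=2x$, and $\J$ is generated by $\delta:=E^-=1\otimes x-x\otimes1$. We have $\delta^2=2q-2\,x\otimes x$, $\delta^3=4q\delta$ and $x^+\delta=0$. So for $m\ge1$ the ideal $\J^m$ is spanned by $\delta^m$ and $\delta^{m+1}$.

Choose $D$ with $D^*=(-1)^lD$ such that $B(\delta)=1$ if $l$ is odd, and $B(\delta^2)=1$ if $l$ is even. For $b\le g$, the ideal in $(\mathrm O_b)$ is $\J^{l+1-2b}$, or $\J^{l+2-2b}$ if $3b=l+2$. By parity, $(\mathrm O_b)$ is in either case equivalent to the vanishing of
\[
B(\delta^{l+2-2b})=(4q)^{\lceil l/2\rceil-b}.
\]
So it holds for $b<g$ and fails for $b=g$.
\end{proof}

\begin{remark}
We do not determine the stabiliser of a general CohFT. If $\mathbf D$ preserves a CohFT, then its lowest nonzero term preserves the degree $0$ part, so Theorem~\ref{thm:main} gives necessary conditions on that term. But no bound on the genus in terms of $l$ holds in that generality. Take a nonzero isotropic vector $v$ and any $g\ge2$, put $\alpha_{g,1}(f)=\eta(v,f)\lambda_g\lambda_{g-1}$, and let all other classes be zero. This is a CohFT without a unit, because $\lambda_g\lambda_{g-1}$ vanishes on the boundary of $\M_{g,1}$ \cite{Fab}. The element $\mathrm{Id}\cdot z$ preserves it in genera less than $g$. It does not preserve it in genus $g$, since $\psi_1\lambda_g\lambda_{g-1}\ne0$.
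\end{remark}

\section{Stabilisers over the complex numbers}\label{sec:field}

Let $\K=\mathbb{C}$, and consider the unital setting. The algebra $V$ is an orthogonal product of local algebras $V_i$. Denote by $\epsilon_i\colon V_i\to\mathbb{C}$ the residue map, by $E_i$ the handle element of $V_i$, and by $\chi_i=\dim V_i^{\mathrm{even}}-\dim V_i^{\mathrm{odd}}$ its Euler characteristic. We call $V_i$ \emph{simple} if $V_i\cong\mathbb{C}$.

An operator that satisfies $(\mathrm O_0)$ preserves each factor. Indeed, an idempotent $p$ satisfies $(2p^-)^3=2p^-$, so $p^-$ lies in every power of $\J$.

\begin{theorem}\label{thm:field}
Suppose that $\mathbf D=\sum_{l\ge2}D_lz^{l-1}$ preserves $\omega$ in genera $0$ and $1$. Then it preserves $\omega$ in all genera if and only if all $D_l$ vanish on the simple factors, and
\[
(\chi_i-24)\,\epsilon_i\big(D_4(E_i)\big)=0
\]
for every other factor $V_i$.
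\end{theorem}

\begin{proof}
The conditions of Theorem~\ref{thm:main} split over the factors, so we may assume that $V$ is local. Write $D=D_l$. If $V$ is simple, then $D$ is a scalar and $E\ne0$. This scalar is zero for odd $l$ by skew-symmetry. For even $l$, the condition $(\mathrm T_{l/2})$ says that it is zero.

Suppose that $V$ is not simple. From $\eta(E,f)=\tr(f)=\chi\epsilon(f)$ we get $Ef=\epsilon(f)E$. So $E$ kills the nonzero maximal ideal, whence $\epsilon(E)=0$ and $E^2=0$. It follows that
\[
\ad_E^2(D)=-2\,E\circ D\circ E=-2\,\epsilon(D(E))\,E
\]
is a multiplication operator. Therefore $(\mathrm O_g)$ and $(\mathrm T_g)$ hold for all $g\ge3$, and $(\mathrm O_2)$ holds for $l\ge6$.

For $l=5$, skew-symmetry gives $\chi\epsilon(D(E))=\eta(E,D(E))=0$. Since $\chi=0$ implies $E=0$, we get $\ad_E^2(D)=0$, which is $(\mathrm O_2)$.

The only remaining condition is $(\mathrm T_2)$, for $l=4$. We have $\tr(D\circ Ef)=\epsilon(f)\epsilon(D(E))$, so the left-hand side of \eqref{eq:T2} equals $(48-2\chi)\,\epsilon(f)\,\epsilon(D(E))$.
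\end{proof}

Recall that a chain multicomplex is a graded space with operators $D_l$ of degree $2l-3$, $l\ge1$, such that $(\sum_lD_l)^2=0$. By \cite[Corollary~2]{DSV}, such operators make $V$ a wheeled commutative $\BV_\infty$-algebra exactly when $\sum_{l\ge1}D_lz^{l-1}$ preserves $\omega$ in genera $0$ and $1$. In that statement, and in the next one, the unit term of the action is omitted and $D_1$ acts by the Leibniz rule.

\begin{corollary}
Let $V$ be a finite dimensional unital commutative Frobenius algebra over $\mathbb{C}$ that is also a chain multicomplex, with $D_l^*=(-1)^lD_l$. Then $\sum_{l\ge1}D_lz^{l-1}$ preserves $\omega$ in all genera if and only if $V$ is a wheeled commutative $\BV_\infty$-algebra.
\end{corollary}

\begin{proof}
We have to pass from genera $0$ and $1$ to all genera. The operator $D_1$ is a skew-symmetric derivation, so it preserves $\omega$. Let $l\ge2$. Substituting the unit of $V$ for all arguments in \eqref{eq:koszul} with $g=0$ gives $D_l(1)=0$. Hence the unit term vanishes, and Theorem~\ref{thm:field} applies. Since $D_l$ is odd and preserves the factors, it vanishes on the simple ones, and $\epsilon_i(D_4(E_i))=0$.
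\end{proof}

For even operators, the equation in genus $2$ is a true restriction.

\begin{example}
Let $V$ be the cohomology of a simply connected compact complex surface, with Euler characteristic $\chi$. Let $D$ send the class of a point to $1$ and kill $H^0$ and $H^2$. Then $B(u\otimes v)=\int u\int v$ is supported in degree $8$. So $B(\J^5)=0$ for degree reasons. The degree $8$ part of $E^-\J^2$ is spanned by the products $E^-u^-v^-$ with $u,v\in H^2$, which $B$ kills by parity. Hence $Dz^3$ preserves $\omega$ in genera $0$ and $1$.

Here $\epsilon(D(E))=\chi\neq0$, so $Dz^3$ preserves $\omega$ in all genera if and only if $\chi=24$. This is the case for a K3 surface, but not for the projective plane.
\end{example}

\end{document}
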